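\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}

\title[Apparent singularities in Hilbert's 21st problem]{The number of apparent singularities in Hilbert's twenty-first problem on a Riemann surface}
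\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M50 (primary), 14H60, 34M03 (secondary)}
\keywords{Riemann--Hilbert problem, Fuchsian system, apparent singularity, Hecke modification}

\begin{document}

\begin{abstract}
On a compact Riemann surface of genus $g\geq1$, a Fuchsian system with prescribed monodromy usually needs additional, apparent singular points. We prove that their number can be bounded independently of the rank: $10g$ points suffice for every monodromy representation. For almost every representation of rank $p\geq\max(2g,3)$ of a punctured surface, we show that the minimal number is exactly $2g+1$. In the other ranks we determine the generic minimum up to an error smaller than $2+4g/p^2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how many singular points must be added to realize a given monodromy representation by a Fuchsian system on a compact Riemann surface. On the Riemann sphere the answer is classical. One additional point always suffices, and Bolibruch's counterexamples to Hilbert's twenty-first problem show that it is sometimes necessary (see \cite{AB}). In positive genus, R\"ohrl \cite{Ro} solved the Riemann--Hilbert problem with additional singular points, and a count of parameters shows that they cannot be avoided.

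There are two ways to proceed. The first is to replace the trivial bundle by a semistable one. This was done by Esnault--Viehweg \cite{EV} and Bolibruch \cite{Bo}. The second is to keep a genuine system of equations and to minimize the number of additional points. This is the problem considered here. For scalar equations, the corresponding bound is due to Ohtsuki \cite{Oh}. For systems of rank $p$, an upper bound was given by Artamonov \cite{Ar}, and Tyurin's parametrization of vector bundles \cite{Ty} leads to $pg$ points for general monodromy, as in Krichever \cite{Kr}. The earlier bounds for Fuchsian systems that we know of all grow with $p$. We will see that the true number does not.

\subsection{The setting}
Let $C$ be a compact Riemann surface of genus $g\geq 1$ with canonical bundle $\Omega$. Let $S=\{a_1,\ldots,a_n\}\subset C$, and set
$$
\cR:=\Hom(\pi_1(C\setminus S),\GL_p(\C)).
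$$
We assume $p\geq2$, since the case $p=1$ is Jacobi inversion. For a finite set $B\subset C\setminus S$, a \emph{Fuchsian system} with poles in $S\cup B$ is an equation
\begin{equation}\label{eq:system}
dY=\omega Y,\qquad \omega\in\fgl_p\otimes H^0(C,\Omega(S+B)).
\end{equation}
A point of $B$ is an \emph{apparent singularity} if the local monodromy around it is trivial. Notice that the poles at $B$ are also required to be simple.

\begin{definition}
For $\rho\in\cR$, let $m(\rho)$ be the least cardinality of a set $B$ for which there is a system \eqref{eq:system} with apparent singularities at $B$ and monodromy conjugate to $\rho$.
\end{definition}

\subsection{Arbitrary monodromy}
The first main theorem has no assumption on $C$, $S$ or $\rho$.

\begin{thmA}[Theorem \ref{thm:all} below]\label{A}
For every $\rho\in\cR$,
$$
m(\rho)\leq 8g+2\left\lceil\frac{2g-1}{p}\right\rceil\leq 10g .
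$$
\end{thmA}

The trivial bundle has $p^2g$ independent deformations, and the apparent singularities have to compensate for all of them. A point of Tyurin type carries $p$ parameters. We use points that carry a subspace of dimension about $p/2$, or a complete flag, so that the number of parameters at each point is quadratic in $p$.

\subsection{General monodromy}
When $S\neq\emptyset$, we have $\cR\cong\GL_p(\C)^{2g+n-1}$, and ``almost all'' refers to Lebesgue measure. The second main theorem shows that Theorem \ref{A} has the right order of magnitude, and gives the exact generic number in large rank.

\begin{thmA}[Theorems \ref{thm:lower} and \ref{thm:upper} below]\label{B}
Assume $S\neq\emptyset$. For almost all $\rho\in\cR$,
\begin{equation}\label{eq:bounds}
\frac{2p^2g}{p^2-p+2}\ \leq\ m(\rho)\ \leq\ 2g+2\left\lceil\frac gp\right\rceil .
\end{equation}
If $p\geq\max(2g,3)$, then $m(\rho)=2g+1$ for almost all $\rho$.
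\end{thmA}

The two sides of \eqref{eq:bounds} differ by less than $2+4g/p^2$. They also give the exact value $2g+2$ when $\max(g,7)\leq p\leq 2g-2$. We do not determine the exact generic value in all remaining ranks, nor the best constant in Theorem \ref{A}.

\subsection{Organization}
In Section \ref{sec:mod}, we describe the modifications of a connection that create apparent singularities. In Section \ref{sec:all}, we prove Theorem \ref{A}. In Section \ref{sec:lower}, we derive the lower bound from Poincar\'e duality. In Section \ref{sec:upper}, we prove the upper bounds of Theorem \ref{B}.

\section{Logarithmic modifications}\label{sec:mod}

A representation $\rho$ is the monodromy of a logarithmic connection $(E,\nabla)$ with poles in $S$, for example of its Deligne extension. To find a system \eqref{eq:system} is the same as to change the lattices of $E$ at $S\cup B$ so that $\nabla$ stays logarithmic and the bundle becomes trivial.

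We use two standard facts. First, the stack $\Bun_{p,e}$ of vector bundles of rank $p$ and degree $e$ on $C$ is smooth and irreducible (see \cite{Ho}). Second, a bundle $E$ has a smooth Kuranishi space. It can be taken inside a smooth chart of this stack, and we identify it with a neighbourhood of $0$ in $H^1(\End E)=H^0(\End E\otimes\Omega)^\vee$. Every germ of a holomorphic deformation of $E$ is induced by a \emph{classifying map} to this space, whose differential is the Kodaira--Spencer map.

\subsection{Logarithmic lattices}
Let $b$ be a point where $\nabla$ has no pole. Let $z$ be a coordinate centered at $b$, and $V$ the space of flat sections near $b$.

\begin{lem}\label{lem:lattice}
A lattice $\Lambda$ at $b$ is logarithmic for $\nabla$ if and only if it has a basis $z^{k_1}e_1,\ldots,z^{k_p}e_p$, where $(e_i)$ is a basis of $V$ and $k_i\in\mathbb Z$. Such lattices correspond to increasing filtrations of $V$. The residue is diagonalizable with integer eigenvalues.
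\end{lem}

\begin{proof}
The lattice is logarithmic if and only if it is stable under $z\partial_z$. We have $z^N\cO\otimes V\subset\Lambda\subset z^{-N}\cO\otimes V$ for some $N$. On the quotient of the two outer terms, $z\partial_z$ is diagonalizable with eigenspaces $z^kV$. Hence a stable lattice consists of the series $\sum z^kv_k$ with $v_k\in V_k$, for some subspaces $V_k\subset V$. The inclusion $z\Lambda\subset\Lambda$ gives $V_k\subset V_{k+1}$. Take a basis adapted to this filtration. The converse and the last assertion are clear.
\end{proof}

In particular, every lattice between $E(-b)$ and $E$, or between $E$ and $E(b)$, is logarithmic.

The next lemma is a variant of the arguments of Gabber and Esnault--Viehweg \cite{EV}. Irreducibility is not needed, because the local monodromy at $b$ is trivial.

\begin{lem}\label{lem:ss}
There is a logarithmic lattice at $b$ for which the modified bundle is semistable of degree $0$.
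\end{lem}

\begin{proof}
Let $\phi(E)$ be the maximal degree of a subsheaf of $E$, so that $\phi(E)\geq\max(0,\deg E)$. After twisting by a large multiple of $b$, we may assume $\phi(E)=\deg E$. The lattice at $b$ has a basis $v_i=z^{k_i}e_i$ as in Lemma \ref{lem:lattice}.

Suppose $\phi(E)>0$. The subsheaves of degree $\phi(E)$ are subbundles. They are closed under intersection, since $\deg(F_1+F_2)+\deg(F_1\cap F_2)=\deg F_1+\deg F_2$. Let $F\neq0$ be the smallest one. Choose $i$ such that the fibre $F_b$ is not contained in the span of the $v_j$ with $j\neq i$. Replace $v_i$ by $zv_i$, and call the new bundle $E'$. It is again logarithmic. Since $F\not\subset E'$, we have
$$
\deg E'\leq\phi(E')\leq\phi(E)-1=\deg E'.
$$
Repeating this step, we reach a bundle with $\phi=\deg=0$.
\end{proof}

\subsection{Pairs of nearby apparent singularities}\label{sub:pairs}
Let $(E_s,\nabla_s)$ be a holomorphic family of logarithmic connections, with $s$ near $0$ in a vector space $\mathcal S$. Let $L\colon\mathcal S\to H^1(\End E_0)$ be the Kodaira--Spencer map of the bundles. Let $x_1,\ldots,x_l$ be distinct points where the connections have no pole. Around each $x_j$ we fix a small disc, a coordinate $z$ centered at $x_j$, and a flat frame $e$ depending holomorphically on $s$.

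Let $K_j$ vary in a submanifold of $\fgl_p$ consisting of diagonalizable matrices with integer eigenvalues. For small $\epsilon_j\in\C$, let $E(s,\epsilon,K)$ be the modification of $E_s$ generated on the $j$-th disc by
\begin{equation}\label{eq:pair}
e\cdot\left(1-\frac{\epsilon_j}{z}\right)^{K_j}.
\end{equation}
By Lemma \ref{lem:lattice}, it is logarithmic at the two points $z=0$ and $z=\epsilon_j$. It has the same degree as $E_s$. Define $\mu(\epsilon,K)\in H^1(\End E_0)$ by
$$
\langle\mu(\epsilon,K),\Phi\rangle=\sum_j\epsilon_j\tr\big(K_j\Phi(x_j)\big),\qquad \Phi\in H^0(\End E_0\otimes\Omega),
$$
where $\Phi(x_j)$ is computed with $e$ and $dz$.

\begin{lem}\label{lem:pair}
Assume that $\mu$ is a submersion at $(\epsilon^\circ,K^\circ)$, with all $\epsilon_j^\circ\neq0$. Fix $s\in\mathcal S$. For every small $\lambda\neq0$, there is a point near $(\epsilon^\circ,K^\circ)$ at which the classifying map of the family
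$$
(\epsilon,K)\longmapsto E(\lambda s,\lambda\epsilon,K)
$$
to the Kuranishi space of $E_0$ is a submersion and takes the value $\lambda\big(L(s)+\mu(\epsilon^\circ,K^\circ)\big)$.
\end{lem}

\begin{proof}
Put $w_j=\epsilon_jK_j$. On the boundary of the $j$-th disc, the transition matrix in \eqref{eq:pair} equals
$$
\exp\Big(-w_j\Big(\frac1z+\frac{\epsilon_j}{2z^2}+\frac{\epsilon_j^2}{3z^3}+\cdots\Big)\Big).
$$
This defines a deformation of $E_0$ with independent small parameters $(s,\epsilon,w)$. Let $\kappa$ be a classifying map. Its differential at the origin is $L$ in the variable $s$ and zero in $\epsilon$. In $w_j$, it is the class of the cocycle $-w_j/z$. With the appropriate sign in Serre duality, this class is the functional $\Phi\mapsto\tr(w_j\Phi(x_j))$. Hence
$$
\lambda^{-1}\kappa\big(\lambda s,\lambda\epsilon,(\lambda\epsilon_jK_j)_j\big)
$$
extends holomorphically to $\lambda=0$, with value $L(s)+\mu(\epsilon,K)$. The implicit function theorem gives the statement.
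\end{proof}

If each $K_j$ varies in its whole conjugacy class and all $\epsilon_j\neq0$, then $\Phi$ annihilates the image of $d\mu$ if and only if
\begin{equation}\label{eq:conormal}
[K_j,\Phi(x_j)]=0\quad\text{and}\quad\tr\big(K_j\Phi(x_j)\big)=0\qquad\text{for all }j.
\end{equation}

\subsection{Three configurations in linear algebra}
Let $\fh_0\subset\fsl_p$ be the diagonal Cartan subalgebra. Let $\fb\subset\fgl_p$ and $\fn\subset\fb$ be the upper triangular and strictly upper triangular matrices. We write $E_{ij}$ for the elementary matrices. The third configuration below is one of the Gelfand--Ponomarev quadruples \cite{GP}.

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item There are Cartan subalgebras with $\fsl_p=\fh_0\oplus\fh_1\oplus\cdots\oplus\fh_p$.
\item If $p\geq2g$, there are Cartan subalgebras $\fh'_1,\ldots,\fh'_g$ of $\fsl_p$ such that the sum map $\fh'_1\oplus\cdots\oplus\fh'_g\to\fgl_p/\fb$ is injective.
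\item There are four proper subspaces of $\C^p$ such that every endomorphism preserving all of them is scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\fh_i$ be the conjugate of $\fh_0$ by $1+\sum_{j\neq i}E_{ij}$. The conjugate of $H=\mathrm{diag}(h_1,\ldots,h_p)$ is $H+\sum_{j\neq i}(h_j-h_i)E_{ij}$. So modulo $\fh_0$, the space $\fh_i$ maps isomorphically onto the off-diagonal part of the $i$-th row.

(2) The complete graph on $\{1,\ldots,p\}$ contains $g$ edge-disjoint spanning trees $T_1,\ldots,T_g$. Indeed, put in $T_i$ the edge $\{2i-1,2i\}$ and the edges $\{2i,v\}$ with $v>2g$. For $i<j$, put $\{2i-1,2j-1\}$ and $\{2i,2j\}$ in $T_i$, and put $\{2i-1,2j\}$ and $\{2i,2j-1\}$ in $T_j$.

Let $X_i$ be the sum of the $E_{uv}$ over the edges $\{u,v\}$ of $T_i$, with $u>v$. Set $\fh_i'=\Ad(\exp tX_i)\fh_0$. The sum map becomes
$$
(H_1,\ldots,H_g)\longmapsto t\sum_i[X_i,H_i]+O(t^2)\pmod{\fb},\qquad H_i\in\fh_0 .
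$$
The leading term is injective, because the trees are disjoint and connected. So the map is injective for small $t\neq0$.

(3) Let $U_1$ and $U_2$ be spanned by the basis vectors $e_i$ with $i$ odd and even, respectively. Let $U_3$ and $U_4$ be spanned by the vectors $e_i+e_{i+1}$ with $i<p$ odd and even, respectively. Suppose that $T$ preserves them. Then $T$ commutes with the projections of $\C^p=U_1\oplus U_2$.

Call a set $I$ of indices of one parity \emph{stable} if $T$ preserves $V_I=\langle e_i:i\in I\rangle$. In this case $(I\pm1)\cap\{1,\ldots,p\}$ is also stable. To see this, take the vectors of $U_3$ or $U_4$ whose component of the parity of $I$ lies in $V_I$, and project them to the other parity. Starting from $U_1$ and $U_2$, we find that $\{i\geq k: i\equiv k\}$ and $\{i\leq k:i\equiv k\}$ are stable for all $k$, where the congruences are modulo $2$. Their intersection is $\{k\}$, so $T$ is diagonal. Since $T$ preserves $U_3$ and $U_4$, consecutive diagonal entries are equal.
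\end{proof}

We will use (1) as follows. Given $N\geq1$, put $l=N+\lceil N/p\rceil$. Since $l\leq(p+1)\lceil N/p\rceil$, we can choose labels $c_1,\ldots,c_l\in\{0,\ldots,p\}$ so that no label occurs more than $\lceil N/p\rceil$ times. Choose $K_j\in\fh_{c_j}\oplus\C\cdot1$ with distinct integer eigenvalues and nonzero trace. We call $(K_j)$ an \emph{$N$-configuration}. It has the following property.
\begin{itemize}
\item[$(*)$] Let $\Phi$ be a $\fgl_p$-valued form with $[K_j,\Phi(x_j)]=0$ for all $j$. Then, for each $c$, the $\fh_c$-component of the traceless part of $\Phi$ vanishes at $N$ or more of the points $x_j$.
\end{itemize}
Indeed, this component vanishes at every $x_j$ with $c_j\neq c$.

\section{Arbitrary monodromy}\label{sec:all}

We modify both the given bundle and the trivial bundle until they become isomorphic. On the side of the trivial bundle we use only elementary modifications, which are logarithmic for every connection.

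\subsection{Modifications of the trivial bundle}
Parametrizations of bundles by Hecke modifications go back to Tyurin \cite{Ty}. See Wong \cite{Wo} for general types of modifications and their deformation theory.

\begin{prop}\label{prop:trivial}
There are a multiple $e$ of $p$ and a nonempty open substack $\mathcal U\subset\Bun_{p,e}$ with the following property. For every $F\in\mathcal U$ and every finite set $Z\subset C$, there is a reduced divisor $B'$ of degree $4g+1$, disjoint from $Z$, such that $F$ is isomorphic to a sheaf between $\cO(-B')^p$ and $\cO^p$.
\end{prop}

\begin{proof}
We consider tuples $(b_i,U_i)_{0\leq i\leq4g}$ of points $b_i\in C$ and subspaces $U_i\subset\C^p$. The dimensions of $U_1,\ldots,U_{4g}$ are those of Lemma \ref{lem:linear}(3), repeated $g$ times. We choose $\dim U_0$ so that $e:=-\sum_i\operatorname{codim}U_i$ is divisible by $p$. These tuples form an irreducible variety. Consider the condition
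\begin{equation}\label{eq:scalar}
\text{every }\Phi\in\fgl_p\otimes H^0(\Omega)\text{ with }\Phi(b_i)U_i\subset U_i\text{ for all }i\text{ is scalar.}
\end{equation}
It is open. It holds when $b_1,\ldots,b_{4g}$ consist of $g$ general points, each taken four times with the subspaces of Lemma \ref{lem:linear}(3). Indeed, the traceless part of $\Phi$ then vanishes at $g$ general points. So there is a nonempty open set $H$ of tuples where \eqref{eq:scalar} holds, the $b_i$ are distinct, and no nonzero holomorphic $1$-form vanishes at $g$ of them.

Define $H\to\Bun_{p,e}$ by
$$
F=\ker\Big(\cO^p\longrightarrow\bigoplus_i(\C^p/U_i)_{b_i}\Big).
$$
We claim that its Kodaira--Spencer map is surjective, even when any one of the points $b_i$ is kept fixed. Let $\Phi\in H^0(\End F\otimes\Omega)$ annihilate the image. As a meromorphic endomorphism of $\cO^p$, it has at most a simple pole at $b_i$, with residue in $\Hom(\C^p/U_i,U_i)$. Its pairing with a variation of $U_i$, which is an element of $\Hom(U_i,\C^p/U_i)$, is up to sign the trace pairing with this residue. Hence $\Phi$ is holomorphic on $\cO^p$. It preserves $F$, so $\Phi(b_i)U_i\subset U_i$, and \eqref{eq:scalar} gives $\Phi=\varphi\cdot1$. The pairing of $\varphi\cdot1$ with a motion of $b_i$ is computed on $\det F$, and equals $\pm\operatorname{codim}(U_i)\,\varphi(b_i)$. So $\varphi$ vanishes at $4g-1\geq g$ of the points, and $\Phi=0$. This proves the claim.

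Thus $H\to\Bun_{p,e}$ is smooth. Let $\mathcal U$ be its image. By the claim, each $b_i$ defines a smooth map from the fibre over $F\in\mathcal U$ to $C$. A general point of this fibre therefore has all $b_i\notin Z$.
\end{proof}

\subsection{The uniform bound}

\begin{thm}\label{thm:all}
For every $\rho\in\cR$ we have $m(\rho)\leq8g+2\lceil(2g-1)/p\rceil$.
\end{thm}

\begin{proof}
Choose $b\notin S$. By Lemma \ref{lem:ss} and a twist by a multiple of $b$, the representation $\rho$ comes from a logarithmic connection $(E,\nabla)$ with poles in $S\cup\{b\}$, where $E$ is semistable of the degree $e$ of Proposition \ref{prop:trivial}.

Put $N=2g-1$, and let $(K_j)_{1\leq j\leq l}$ be an $N$-configuration. Choose $x\notin S\cup\{b\}$ and a flat frame near $x$. We claim that if the distinct points $x_1,\ldots,x_l$ are close enough to $x$, then no nonzero traceless $\Phi\in H^0(\End E\otimes\Omega)$ satisfies $[K_j,\Phi(x_j)]=0$ for all $j$. Otherwise, let the points tend to $x$ and take a limit of such sections of norm one. By $(*)$, the limit vanishes to order at least $2g-1$ at $x$. It is then a nonzero morphism $E\to E\otimes\Omega(-(2g-1)x)$. This is impossible, since the target is semistable of smaller slope.

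So a solution of \eqref{eq:conormal} has the form $\varphi\cdot1$. Since $\tr K_j\neq0$, the form $\varphi$ has $l>2g-2$ zeros, and it vanishes. Hence $\mu$ is a submersion. By Lemma \ref{lem:pair} with $\mathcal S=0$, the logarithmic modifications of $E$ at $2l$ further points fill a nonempty open subset of the Kuranishi space of $E$. Since $\Bun_{p,e}$ is irreducible, one of them, say $F$, belongs to $\mathcal U$.

Apply Proposition \ref{prop:trivial}, with $Z$ consisting of $S$, $b$ and these $2l$ points. We obtain $F\subset\cO^p\subset F(B')$, where $\nabla$ has no pole on $F$ at $B'$. By Lemma \ref{lem:lattice}, $\nabla$ is logarithmic on $\cO^p$. The number of added points is
$$
1+2l+(4g+1)=8g+2\left\lceil\frac{2g-1}p\right\rceil .
$$
\end{proof}

\section{The lower bound}\label{sec:lower}

From now on we assume $S\neq\emptyset$. The proof below is an infinitesimal form of the principle that the symplectic form on monodromy data is a sum of contributions of the singular points, including the apparent ones. See Iwasaki \cite{Iw} and Krichever \cite{Kr}.

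Let $\cR^\circ\subset\cR$ be defined by two conditions. First, each local monodromy has distinct eigenvalues. Second, for $0<k<p$, no choice of $k$ eigenvalues at each point of $S$ has total product $1$. This is a nonempty Zariski open set, since $g\geq1$ and every element of $\mathrm{SL}_p(\C)$ is a commutator.

\begin{thm}\label{thm:lower}
For almost all $\rho\in\cR$ we have $(p^2-p+2)\,m(\rho)\geq2p^2g$.
\end{thm}

\begin{proof}
Fix $m$. The pairs $(B,\omega)$ as in \eqref{eq:system}, with $m$ ordered apparent singularities, form an analytic space. We decompose it into countably many complex manifolds stable under conjugation by $\GL_p(\C)$. After local choices of base points, the monodromy is a holomorphic map from these manifolds to $\cR$. By Sard's theorem, it suffices to prove $(p^2-p+2)m\geq2p^2g$ when this map is a submersion at a point $(B,\omega)$ with monodromy $\rho\in\cR^\circ$.

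Let $T$ be the tangent space at this point. We have a surjection
$$
\theta\colon T\longrightarrow H^1(C\setminus S,\ad\rho),
$$
whose target has dimension at least $p^2(2g+n-2)+1$. Put $C^*=C\setminus(S\cup B)$ and $\nabla\Psi=d\Psi-[\omega,\Psi]$. The restriction map to $H^1(C^*,\ad\rho)$ is injective, and it sends $\theta(v)$ to the de Rham class of the variation $v(\omega)$.

Write $R_x$ for the residue of $\omega$ at $x$. Let $T_0\subset T$ consist of the vectors $v$ that fix all points of $B$ and all residues, so that $\Phi=v(\omega)$ is holomorphic, and that satisfy $\tr(R_b\Phi(b))=0$ for all $b\in B$. The residues sum to zero. By Lemma \ref{lem:lattice}, each $R_b$ stays in a fixed conjugacy class, of dimension at most $p^2-p$. Therefore
\begin{equation}\label{eq:codim}
\operatorname{codim}T_0\leq p^2(n-1)+(p^2-p+2)m .
\end{equation}

We claim that $\theta(T_0)=0$. Let $v\in T_0$ and $\Phi=v(\omega)$. Near each $x\in S\cup B$ there is a holomorphic $\Psi_x$ with
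$$
\nabla\Psi_x=\Phi,\qquad\Psi_x(x)=0 .
$$
For $x\in S$, the power series solution exists because $k-\ad R_x$ is invertible for all $k\geq1$, and it converges because the singularity is regular. For $x\in B$, use a frame $z^{k_i}e_i$ as in Lemma \ref{lem:lattice}. In the flat frame $(e_i)$, the entry $(i,j)$ of $\Phi$ has order at least $k_i-k_j$. It has no residue, because the class of $\Phi$ extends to $C\setminus S$. Termwise integration gives a primitive of order at least $k_i-k_j+1$, as required.

Choose cut-off functions $\chi_x$ equal to $1$ near $x$. The form $\Phi-\sum_x\nabla(\chi_x\Psi_x)$ has compact support in $C^*$, so it defines a class $u\in H^1_c(C\setminus S,\ad\rho)$. For any $v'\in T$, Stokes' theorem gives
$$
\langle u,\theta(v')\rangle=\pm2\pi i\sum_{x\in S\cup B}\res_x\tr\big(\Psi_x\,v'(\omega)\big).
$$
At $x\in S$, the form $v'(\omega)$ has at most a simple pole, so the residue is zero. At $b\in B$, its double pole is $v'(b)R_b\,dz/z^2$, so the residue is $v'(b)\tr(R_b\Psi_b'(b))$. The equation $\nabla\Psi_b=\Phi$ gives $\Psi'_b(b)-[R_b,\Psi_b'(b)]=\Phi(b)$. Hence
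$$
\tr(R_b\Psi'_b(b))=\tr(R_b\Phi(b))=0 .
$$
Since $\theta$ is surjective, Poincar\'e duality gives $u=0$. So $\Phi$ is exact on $C^*$, which proves the claim.

The directions of conjugation $[X,\omega]$, with $X\in\fsl_p$, also lie in $\ker\theta$. The residues have no common nontrivial invariant subspace. Indeed, their traces on such a subspace would sum to zero and be integers at $B$, contrary to $\rho\in\cR^\circ$. By Schur's lemma, the directions of conjugation form a space of dimension $p^2-1$ that meets $T_0$ trivially. With \eqref{eq:codim}, we obtain
$$
p^2(2g+n-2)+1\leq p^2(n-1)+(p^2-p+2)m-(p^2-1).
$$
This is the desired inequality.
\end{proof}

\section{Upper bounds for general monodromy}\label{sec:upper}

\subsection{From an open set to almost all representations}

\begin{prop}\label{prop:01}
If the set $\{\rho\in\cR: m(\rho)\leq m\}$ has positive measure, then its complement has measure zero.
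\end{prop}

\begin{proof}
For $\rho\in\cR^\circ$, a logarithmic extension across $S$ is determined by a choice of logarithm for each eigenvalue of each local monodromy. These choices form a covering of $\cR^\circ$ with countably many components. Each component $\widetilde\cR$ surjects onto $\cR^\circ$ and carries a holomorphic family $(E,\nabla)$.

Fix $\widetilde\cR$. Fix also the exponents of Lemma \ref{lem:lattice} at $m$ points, in such a way that the modified bundle has degree $0$. Let $\mathcal F\to\widetilde\cR$ parametrize $m$ points $b_i\in C$, each with a flag of the corresponding type in $E_{b_i}$. This map is proper. Where the $b_i$ are distinct and outside $S$, the flags define a logarithmic modification $E'$. Let $\mathcal T$ be the locus where $E'$ is trivial.

Locally on $\widetilde\cR$ and for large $N$, the spaces $H^0(E(N\sum b_i))$ form a holomorphic vector bundle on $\mathcal F$. The subspace $H^0(E')$ is defined by requiring finitely many Laurent coefficients at $b_i$, taken in a flat frame, to lie in the steps of the flag. These coefficients are obtained by clearing the pole, applying powers of $\nabla$ and evaluating at $b_i$. So we have linear equations whose coefficients are meromorphic on $\mathcal F$, with poles only where the $b_i$ meet each other or $S$. Since $\deg E'=0$, the bundle $E'$ is trivial if and only if $H^0(E')$ spans the fibre at $a_1$. This is a condition on ranks. Hence $\mathcal T$ is analytically constructible in $\mathcal F$.

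By the Chevalley--Remmert theorem \cite{Lo}, the image of a constructible set under a proper holomorphic map is constructible. In the connected manifold $\widetilde\cR$, either such a set or its complement has measure zero. There are countably many choices of $\widetilde\cR$ and of the exponents, and together they account for all $\rho\in\cR^\circ$ with $m(\rho)\leq m$. The statement follows.
\end{proof}

\subsection{Construction near the trivial representation}
Choose a base point near $a_1$, and standard generators with
$$
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_n=1,
$$
where $\gamma_1$ is a small loop around $a_1$. For $s\in\fgl_p^g$, define
$$
\rho_s(\alpha_i)=1,\qquad\rho_s(\beta_i)=\exp s_i,\qquad\rho_s(\gamma_j)=1 .
$$
These Schottky representations give holomorphic connections $(E_s,\nabla_s)$ on $C$, with $E_0=\cO^p$. The Kodaira--Spencer map $L\colon\fgl_p^g\to\fgl_p\otimes H^1(\cO)$ is an isomorphism, because a holomorphic $1$-form with zero $\alpha$-periods vanishes (cf.\ \cite{Fl}).

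The following lemma will produce nontrivial local monodromy at $a_1$. We write $Z(P)$ for the centralizer of $P$ in $\fgl_p$, and $\perp$ for orthogonality under the trace form.

\begin{lem}\label{lem:general}
For a general $P\in\fgl_p$, the space $\fb\cap Z(P)^\perp$ contains a matrix with distinct eigenvalues.
\end{lem}

\begin{proof}
Consider the Zariski open set where $P$ has distinct eigenvalues and $Z(P)\cap\fn=0$. On it we have $Z(P)^\perp+\fb=\fgl_p$, so the spaces $\fb\cap Z(P)^\perp$ form a vector bundle and the required property is open. The cyclic permutation matrix belongs to this set. Its centralizer consists of the circulant matrices, which are orthogonal to $\fh_0$.
\end{proof}

\begin{thm}\label{thm:upper}
For almost all $\rho\in\cR$:
\begin{enumerate}
\item $m(\rho)\leq2g+2\lceil g/p\rceil$;
\item $m(\rho)\leq2g+1$ if $p\geq2g$.
\end{enumerate}
\end{thm}

\begin{proof}
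By Proposition \ref{prop:01}, it suffices to prove each inequality on a nonempty open set. We apply Section \ref{sub:pairs} to the family $(E_s,\nabla_s)$, with flat frames continued from the base point.

\emph{Step 1: choice of the pairs.}
For (1), take a $g$-configuration and $l=g+\lceil g/p\rceil$ general points $x_j$. No nonzero holomorphic $1$-form vanishes at $g$ of them. By $(*)$, a solution $\Phi$ of \eqref{eq:conormal} is scalar, and then it is zero because $\tr K_j\neq0$. So $\mu$ is a submersion. This choice uses $2l$ additional points.

For (2), take general points $x_1,\ldots,x_g$. Take $K_j\in\fh_j'\oplus\C\cdot1$ with distinct integer eigenvalues and nonzero trace, where $\fh_j'$ is as in Lemma \ref{lem:linear}(2), and let $K_j$ vary in its conjugacy class. We add one more pair, centered at $x_0=a_1$. Its matrix $K_0$ varies only in
$$
D+\fn,\qquad D=\mathrm{diag}(p,p-1,\ldots,1).
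$$
This choice uses $2g+1$ points outside $S$.

Suppose that $\Phi$ annihilates the image of $d\mu$. Then \eqref{eq:conormal} holds for $1\leq j\leq g$, and $\Phi(a_1)\in\fn^\perp=\fb$. Since $\Omega$ has no base point and the $x_j$ are general, we have a relation $\varphi(a_1)=\sum_{j=1}^gt_j\varphi(x_j)$ for all $\varphi\in H^0(\Omega)$, with every $t_j\neq0$. By Lemma \ref{lem:linear}(2), the traceless part of $\Phi$ vanishes at $x_1,\ldots,x_g$. As before, $\Phi=0$. So $\mu$ is a submersion in this case too.

We note that the lattice at $a_1$ does not depend on $\epsilon_0\neq0$ or on $K_0$. Indeed, $K_0=uDu^{-1}$ with $u$ unipotent upper triangular, and $z^Duz^{-D}$ is holomorphic and invertible. Hence this lattice is generated by $e\,z^{-D}$.

\emph{Step 2: a trivial modification.}
The values of $\mu$ near the chosen point fill an open set, and $L$ is an isomorphism. So we can choose $(\epsilon^\circ,K^\circ)$ and $s$ such that $\mu$ is a submersion at $(\epsilon^\circ,K^\circ)$ and
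$$
L(s)+\mu(\epsilon^\circ,K^\circ)=0 .
$$
We may also require that $s_1$ has distinct eigenvalues and satisfies Lemma \ref{lem:general}. Fix a small $\lambda\neq0$, and put $\rho_*=\rho_{\lambda s}$. By Lemma \ref{lem:pair}, one of the modifications of $E_{\lambda s}$ is trivial. Moreover, the Kodaira--Spencer map at this modification is surjective when we vary only the positions and the flags of the points outside $S$.

\emph{Step 3: variation of the monodromy.}
Let $\rho$ be close to $\rho_*$. At $a_j$, a flat frame $e$ has local monodromy $e\mapsto e\exp(2\pi iR_j)$ with $R_j$ small. We use the logarithmic lattice generated by $e\,z^{-R_j}$.

In case (2) we change this choice at $a_1$. We restrict to the analytic subset of those $\rho$ for which $R_1\in\fb$, and use the lattice generated by $e\,z^{-R_1}z^{-D}$. Its connection matrix is
$$
-\big(z^DR_1z^{-D}+D\big)\frac{dz}z ,
$$
so it is logarithmic.

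In both cases we obtain a holomorphic family of bundles, parametrized by $\rho$, the positions and the flags. For $\rho=\rho_*$ it extends the family of Step 2. Its classifying map at the trivial modification is a submersion in the positions and flags. By the implicit function theorem, this map has a zero for every admissible $\rho$ near $\rho_*$. This proves (1). It also proves $m(\rho)\leq2g+1$ for all $\rho$ near $\rho_*$ with $\rho(\gamma_1)$ upper triangular.

\emph{Step 4: an open set in case \textup{(2)}.}
Put $P=\exp(\lambda s_1)$. The image of $\Ad P-1$ is $Z(s_1)^\perp$. By Lemma \ref{lem:general}, there is $X$ such that $W=PXP^{-1}-X$ is upper triangular with distinct eigenvalues. Deform $\rho_*$ by setting $\rho^\delta(\alpha_1)=\exp\delta X$. We keep the other generators except $\gamma_1$, which is determined by the relation. Then
$$
\rho^\delta(\gamma_1)=1+\delta W+O(\delta^2).
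$$
For small $\delta\neq0$, this matrix has distinct eigenvalues, and it preserves a flag that tends to the standard flag as $\delta\to0$. So for such a $\delta$, every representation close enough to $\rho^\delta$ is conjugate to a representation near $\rho_*$ with upper triangular value on $\gamma_1$. By Step 3, the inequality $m(\rho)\leq2g+1$ holds on a neighbourhood of $\rho^\delta$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper}(1) give \eqref{eq:bounds}. For $p\geq3$ we have $p^2>p^2-p+2$, so the lower bound is strictly larger than $2g$. With Theorem \ref{thm:upper}(2), we obtain $m(\rho)=2g+1$ for almost all $\rho$ when $p\geq\max(2g,3)$. This completes the proof of Theorem \ref{B}.

\end{document}
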